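\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\dH{\dim_{\mathcal H}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand\hat{\widehat}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\begin{document}

\title{Fourier Frames on Salem Measures with Prescribed Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the prime numbers are the frequencies of a Riesz basis of exponentials, with constants arbitrarily close to $1$, for a singular Salem measure in the unit interval. This answers a question of Wu and Zhao, with no unproved hypothesis on primes.

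We also determine, for every set of positive integers whose gaps tend to infinity, exactly which dimensions occur for Salem measures having that set as a frame spectrum. For these sets the two known density obstructions are the only ones. For example, the squares occur in dimension $1/2$ and in no other dimension.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mu$ be a nonzero finite Borel measure on $\R$ and write $e_\lambda(x)=e^{2\pi i\lambda x}$. A countable set $\Lambda$ is a \emph{frame spectrum} of $\mu$ if, for some $0<A\le B<\infty$,
$$A\|f\|_{L^2(\mu)}^2\le\sum_{\lambda\in\Lambda}|\hat{f\,d\mu}(\lambda)|^2\le B\|f\|^2_{L^2(\mu)},\quad\forall\,f\in L^2(\mu).$$
We call $\Lambda$ an \emph{$\epsilon$-spectrum} of $\mu$, $0\le\epsilon<1$, if $\{e_\lambda\}_{\lambda\in\Lambda}$ is complete in $L^2(\mu)$ and
$$(1-\epsilon)\sum|c_\lambda|^2\le\Big\|\sum c_\lambda e_\lambda\Big\|^2_{L^2(\mu)}\le(1+\epsilon)\sum|c_\lambda|^2$$
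for all finite sums. The exponentials then form a Riesz basis, hence a frame. For $\epsilon=0$ they form an orthonormal basis and $\mu$ is called spectral. We say that $\mu$ is an $s$-dimensional \emph{Salem measure} if $\dH\supp\mu=s$ and $|\hat\mu(\xi)|\lesssim_\gamma|\xi|^{-\gamma}$ for every $\gamma<s/2$.

Frames go back to Duffin and Schaeffer \cite{DS}, and singular continuous spectral measures to Jorgensen and Pedersen \cite{JP}. It is now known that many natural singular measures have no frame spectrum. This holds for the sphere \cite{ILLW} and for Cantor measures with odd base \cite{DLT}. Li and Liu \cite{LL} found such examples among the standard types of Salem measures, and asked whether any Salem measure on the line has a Fourier frame. Lai, Shi and Xie \cite{LSX} answered this with spectral Salem measures of every dimension. Their spectra are built, digit by digit, together with the measure.

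This leaves the inverse problem: which sets of frequencies can occur? Wu and Zhao \cite{WZ} considered the primes. They showed, under an unproved arithmetic hypothesis, that the primes do not give an orthonormal basis for any measure. They then asked \cite[Question 4.1]{WZ} whether the primes can be a frame spectrum of a singular continuous measure. We show that they can, in a strong sense.

\begin{thm}\label{thm-primes}
For every $0<\epsilon<1$ the set of primes is an $\epsilon$-spectrum of a singular $1$-dimensional Salem probability measure on the unit interval. The same holds for every set of primes of positive lower relative density.
\end{thm}

So every $f\in L^2(\mu)$ has a unique expansion $f=\sum_pc_pe^{2\pi ipx}$ with $(c_p)\in\ell^2$, and Parseval's identity holds up to a factor $1\pm\epsilon$. This is a statement about the arithmetic of the primes and not only their size. In Cram\'er's random model of the primes, the set is almost surely not a frame spectrum of any measure (Section \ref{subsec-necessary}).

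For a general infinite set $\Lambda\subset\N=\{1,2,\dots\}$, let $n_\Lambda(R)$ be the largest number of its elements in an interval of length $R$, and put
$$\alpha(\Lambda):=\liminf_{R\to\infty}\frac{\log n_\Lambda(R)}{\log R},\qquad
\beta(\Lambda):=\limsup_{R\to\infty}\frac{\log\#(\Lambda\cap[1,R])}{\log R}.$$
Two restrictions on a frame spectrum of an $s$-dimensional Salem measure are known. An argument of Shi \cite{Shi} gives $\alpha(\Lambda)\le s$, and a theorem of Iosevich, Lai, Liu and Wyman \cite{ILLW} gives $\beta(\Lambda)\ge s$. Our second result is the converse.

\begin{thm}\label{thm-gaps}
Let $\Lambda=\{\lambda_1<\lambda_2<\cdots\}\subset\N$ with $\lambda_{j+1}-\lambda_j\to\infty$, and let $0<s\le1$. The following are equivalent.
\begin{enumerate}
\item $\Lambda$ is a frame spectrum of some $s$-dimensional Salem measure.
\item $\alpha(\Lambda)\le s\le\beta(\Lambda)$.
\item For every $0<\epsilon<1$, $\Lambda$ is an $\epsilon$-spectrum of a singular $s$-dimensional Salem probability measure on the unit interval.
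\end{enumerate}
\end{thm}

For instance, the $k$-th powers, $k\ge2$, satisfy these conditions exactly when $s=1/k$. With no assumption on gaps we obtain the following.

\begin{cor}\label{cor-subset}
Let $0<s\le1$. An infinite set $\Lambda\subset\N$ contains a frame spectrum of an $s$-dimensional Salem measure if and only if $\beta(\Lambda)\ge s$.
\end{cor}

One should not expect $\epsilon=0$ in Theorem \ref{thm-primes}. If every even number is a difference of two primes, orthogonality forces $\hat\mu(2k)=0$ for all integers $k\ne0$. Then $\mu$ is absolutely continuous, which Proposition \ref{prop-necessary} excludes. We do not settle the unconditional version \cite[Question 4.2]{WZ}, nor do we characterize frame spectra among all subsets of $\N$.

\subsection*{Organization}
Section \ref{sec-prelim} contains the necessary conditions and an existence criterion. The criterion is proved in Sections \ref{sec-complete} and \ref{sec-thin}. It is verified for sets with growing gaps in Section \ref{sec-blocks}, and for the primes in Sections \ref{sec-correction}--\ref{sec-sum}.

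\subsection*{Notation}
We work on $\T=\R/\Z$, and $\int$ is the Lebesgue integral over $\T$. The symbol $\|\cdot\|$ denotes the $L^2$ norm or the operator norm. For $A\subset\Z$, $P_A$ is the projection onto functions with frequencies in $A$, and $\pm A:=A\cup(-A)$. We put
$$[F]_\gamma:=\sup_{n\in\Z}(1+|n|)^\gamma|\hat F(n)|,\qquad\Gamma(w):=P_\Lambda wP_\Lambda .$$
Thus $\Gamma(w)$, acting on the range of $P_\Lambda$, is the Gram matrix of $\{e_\lambda\}_{\lambda\in\Lambda}$ in $L^2(w\,dx)$. Finite sets carry the uniform probability measure. Complex Gaussians are centered and circularly symmetric.

We use two standard facts \cite{BLM} about a real Gaussian vector with covariance at most $vI$. A $1$-Lipschitz function of it exceeds its mean, or its median, by $t$ with probability at most $e^{-t^2/2v}$. A function $\Phi$ of it has variance at most $v\,\E|\nabla\Phi|^2$ (the Poincar\'e inequality).

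\section{Preliminaries}\label{sec-prelim}

\subsection{Necessary conditions}\label{subsec-necessary}
The following is essentially contained in \cite{HLL}, \cite{Shi} and \cite{ILLW}. For positive integers the proof is short.

\begin{prop}\label{prop-necessary}
If an infinite set $\Lambda\subset\N$ is a frame spectrum of $\mu$, then $\mu$ is singular. If $\mu$ is also an $s$-dimensional Salem measure, then $\alpha(\Lambda)\le s\le\beta(\Lambda)$.
\end{prop}

\begin{proof}
Applying the lower frame bound to $fe_{-t}$ gives
\begin{equation}\label{shifted}
A\|f\|^2_{L^2(\mu)}\le\sum_{\lambda\in\Lambda}|\hat{f\,d\mu}(\lambda+t)|^2,\quad t\in\N.
\end{equation}
If $\mu$ is not singular, choose an indicator function $f$ such that $f\,d\mu$ has a nonzero bounded density supported in an interval of length $1$. By Parseval the right side of \eqref{shifted} tends to $0$ as $t\to\infty$, a contradiction. If $\beta(\Lambda)<s$, the same happens for $f=1$ by the Fourier decay.

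Next let $I$ be an interval of length $(10R)^{-1}$. Then $|\hat{1_Ie_t\,d\mu}(\lambda)|\ge\mu(I)/2$ for $|\lambda-t|\le R$, so the upper frame bound gives $n_\Lambda(R)\mu(I)\le4B$. Hence $\mu(I)\lesssim_a|I|^a$ for small $I$ and every $a<\alpha(\Lambda)$, and $\dH\supp\mu\ge\alpha(\Lambda)$.
\end{proof}

Suppose $\Lambda\subset\N$ contains arbitrarily long runs of consecutive integers, as Cram\'er's random set almost surely does. An upper frame bound would give $\int|g|^2d\mu\le B\|g\|^2$ for all trigonometric polynomials $g$, making $\mu$ absolutely continuous. So such a set is never a frame spectrum.

\subsection{A criterion for the existence of Riesz bases}
For $r\in\N$ let $\Lambda_r$ be the set of $\lambda\in\Lambda$ that are at most $r$, or lie within distance $r$ of another element of $\Lambda$. Put
$$S_r:=\big(\pm\Lambda_r\cup\{0\}\big)+\{-r,\dots,r\}.$$
This set is symmetric, and $S_r+\{-d,\dots,d\}\subset S_{r+d}$.

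\begin{definition*}
Let $\gamma>0$. We call $\Lambda\subset\N$ \emph{$\gamma$-flexible} if for every $\eta>0$ there is $M<\infty$ with the following property. For all $r\in\N$ and $\epsilon>0$ there is a trigonometric polynomial $H$ such that
\begin{itemize}
\item[(H1)] $\|H\|_\infty\le M$, $\|H\|=1$ and $\|H-P_\Lambda H\|\le\eta$;
\item[(H2)] $[H]_\gamma\le\epsilon$, and the Fourier coefficients of $H^2$ and of $|H|^2-\|H\|^2$ on $[-r,r]$ are at most $\epsilon$ in modulus;
\item[(H3)] $\|P_{\pm\Lambda}(H\xi)\|\le\eta\|\xi\|$ whenever $\xi$ has frequencies in $S_r\setminus\{0\}$;
\item[(H4)] $\|P_{S_r}(H\xi)\|\le\epsilon\|\xi\|$ whenever $\xi$ has frequencies in $S_r$.
\end{itemize}
\end{definition*}

It is essential that $M$ does not depend on $r$ or $\epsilon$. Since we may divide $H$ by its norm, it suffices to verify the definition with $O(\eta)$ in place of $\eta$ and with $\|H\|=1+O(\eta)$.

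Separating the frequency $0$ and taking conjugates, we see from (H1) and (H3) that for $\xi$ with frequencies in $S_r$,
\begin{equation}\label{columns}
\|P_\Lambda(H\xi)\|\le|\hat\xi(0)|+\eta\|\xi\|,\qquad\|P_\Lambda(\bar H\xi)\|\le2\eta\|\xi\|.
\end{equation}
Also (H4) holds for $\bar H$.

\begin{prop}\label{prop-criterion}
Let $0<s\le1$. Suppose $n_\Lambda(R)=o(R)$, $\alpha(\Lambda)\le s$, and $\Lambda$ is $\gamma$-flexible for every $0<\gamma<s/2$. Then for every $0<\epsilon<1$, $\Lambda$ is an $\epsilon$-spectrum of a singular $s$-dimensional Salem probability measure on the unit interval.
\end{prop}

\subsection{The key idea on the primes}
We start from Lebesgue measure, for which $\{e_\lambda\}$ is orthonormal but incomplete. If $f$ is orthogonal to the system, we multiply the density by $1+2\delta\Re(\bar fH)$. This correlates $f$ with the frequencies of $H$. As in Kaufman's construction \cite{Kau}, many such factors at widely separated scales give a measure with Fourier decay.

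The difficulty is that the Gram matrix is translation invariant. A perturbation also acts on every distant place where $\Lambda$ repeats a pattern, and these effects could accumulate. When the gaps tend to infinity, $S_r$ is finite and this is easy to prevent. For the primes, every admissible pattern is expected to occur infinitely often.

We build $H$ from many blocks of primes and use three elementary facts.
\begin{itemize}
\item Modulo a large primorial, $S_r$ occupies far fewer residue classes than the primes do.
\item If many primes of the earlier blocks do not divide $m$, then $m+q$ is rarely prime for $q$ in the current block.
\item If $q$ divides a large integer $m$, then $m+q$ is not prime at all.
\end{itemize}
By the last two facts, each $m\ne0$ interacts substantially with only boundedly many blocks. The first fact lets us turn this counting statement into the operator bound (H3), without a logarithmic loss.

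\section{The construction: completing the system}\label{sec-complete}

\begin{lem}\label{lem-complete}
Let $\Lambda$ be $\gamma$-flexible and let $w_0\ge0$ be smooth with $\|\Gamma(w_0)-I\|\le1/4$. Let $\varphi$ be a trigonometric polynomial and $0<\tau\le1/4$. Then there are a smooth $w\ge0$ with $\supp w=\supp w_0$, and a polynomial $g$ with frequencies in $\Lambda$, such that
$$[w-w_0]_\gamma\le\tau,\qquad\|\Gamma(w)-\Gamma(w_0)\|\le\tau,\qquad\int|\varphi-g|^2w\le4\tau.$$
\end{lem}

The proof updates a density and a residual together, in the manner of a linear filter.

\subsection{The iteration}
Put $D=1+\int|\varphi|^2w_0$, $T=1+8D/\tau^2$ and $\theta=\tau/(30\sqrt T)$. Since $\Gamma(w_0)$ is invertible, the projection of $\varphi$ onto the closed span of $\{e_\lambda\}$ in $L^2(w_0)$ has $\ell^2$ coefficients. Truncating it gives a polynomial $g_0$ with frequencies in $\Lambda$ such that $f_0:=\varphi-g_0$ satisfies
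$$\int|f_0|^2w_0\le D,\qquad\|P_\Lambda(w_0f_0)\|\le\theta.$$
We then choose, in this order, a large $L$, a small $\eta$, the constant $M$ given by flexibility, and a small $\delta$. In this section $O(\cdot)$ may depend on everything chosen before $\delta$.

Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Starting from $W_0=1$, define
$$w_k=W_kw_0,\qquad\chi_k=\chi\Big(\frac{W_k+|f_k|^2}{L}\Big),\qquad u_k=\chi_kw_kf_k,\qquad a_k=\delta\,\frac{\int\bar u_kf_k}{\int w_k},$$
$$W_{k+1}=W_k\big(1+2\delta\chi_k\Re(\bar f_kH_k)\big),\qquad f_{k+1}=f_k-a_kH_k.$$
Here $H_k$ satisfies (H1)--(H4) with parameters $\eta,r_k,\epsilon_k$, and $r_{k+1}\ge r_k+\deg H_k$. Note that
$$w_{k+1}=w_k+\delta(\bar u_kH_k+u_k\bar H_k).$$
We stop as soon as $d_k:=\int|f_k|^2w_k\le\tau$.

For small $\delta$ we have $|2\delta\chi_k\Re(\bar f_kH_k)|\le1/2$. Hence $0<W_k\le3L$, and $w_k$, $|u_k|$, $|u_kf_k|$ are all at most $L':=6L^2\|w_0\|_\infty$.

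We choose $r_k,\epsilon_k$ after $w_k,f_k$, and write $o(1)$ for a quantity tending to $0$ as $r_k\to\infty$ and $\epsilon_k\to0$. There will be at most $T/\delta^2$ steps, so the total of these errors can be made as small as we wish. By (H1) and (H2),
\begin{equation}\label{weak}
H_k\to0,\quad H_k^2\to0,\quad|H_k|^2\to1\qquad\text{weak* in }L^\infty.
\end{equation}
Also \eqref{columns} applies to any fixed smooth $\xi$, up to an error $o(1)$.

We prove by induction that, until we stop,
\begin{itemize}
\item[(A)] $d_k\le D-k\delta^2\tau^2/8$;
\item[(B)] $\int|f_k|^4w_k+\int w_k\log^+W_k\le C_0$, with $C_0$ independent of $L,\eta,M,\delta$;
\item[(C)] $\|P_\Lambda(w_kf_k)\|\le3\theta$;
\item[(D)] $\|\Gamma(w_k)-\Gamma(w_0)\|\le\tau$.
\end{itemize}
Assume these up to index $k$, and $d_k>\tau$. We drop the index $k$ and use a prime for $k+1$. By (A), $(k+1)\delta^2\le T$. By (D), $\|\Gamma(w)\|\le3/2$ and $1/2\le\int w\le3/2$, so $0\le a\le2D\delta$. By (B), Cauchy--Schwarz and Chebyshev, we can choose $L$ in terms of $C_0$ and $\theta$ so that
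\begin{equation}\label{cutoff}
\int(1-\chi_k)|f|^2w\le\theta^2,\quad\text{and hence}\quad\|P_\Lambda((1-\chi_k)wf)\|\le2\theta.
\end{equation}
In particular $\int\bar uf\ge\tau/2$ and, by (C), $\|P_\Lambda u\|\le5\theta$.

\subsection{Proof of (A) and (B)}
Expanding and using \eqref{weak},
$$d'=d+a^2\!\int w-2a\delta\!\int\bar uf+O(\delta^3)+o(1)=d-a^2\!\int w+O(\delta^3)+o(1).$$
Since $a^2\int w\ge\delta^2\tau^2/6$, (A) follows.

For (B), use
$$|f'|^4\le|f|^4-4a|f|^2\Re(\bar fH)+8a^2|f|^2|H|^2+3a^4|H|^4.$$
Multiply by $w'=w(1+x)$, where $x=2\delta\chi_k\Re(\bar fH)$. The terms linear in $H$ integrate to $o(1)$, and the product of the second term with $wx$ is nonpositive. So
$$\int|f'|^4w'\le\int|f|^4w+12a^2d+O(\delta^4)+o(1).$$
Similarly, $(1+x)\log(1+x)\le x+x^2$ gives
$$\int w'\log W'\le\int w\log W+4\delta^2d+o(1).$$
For small $\delta$ both increments are at most $\delta^2$ times a constant depending only on $D$. Summing over the steps and using $W\log W\ge-1$ gives (B), with $C_0$ depending only on $f_0,w_0,D,T$.

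\subsection{Proof of (C)}
Put $y=P_\Lambda(wf)$. Expanding $w'f'$ gives
$$y'=(1-a\delta)y+a\delta P_\Lambda((1-\chi_k)wf)+z,$$
where
$$z=P_\Lambda\Big((\delta\bar uf-aw)H+\delta uf\bar H-a\delta\big(\bar uH^2+u(|H|^2-1)\big)\Big).$$
By the choice of $a$, the function $\delta\bar uf-aw$ has mean zero. So \eqref{columns} gives
$$\|z\|\le\eta\delta L'(3+2D)+O(\delta^2)+o(1)\le\theta\delta/\sqrt T,$$
provided $\eta$, and then $\delta$, are small. By \eqref{weak}, $z\to0$ weakly. By \eqref{cutoff}, the first two terms of $y'$ have total norm at most $Y:=\max\{\|y\|,2\theta\}$. Therefore
$$Y'^2\le Y^2+\theta^2\delta^2/T+o(1).$$
Summing over the steps gives (C).

\subsection{Proof of (D)}
For $j\le k$ let
$$A_j=\Gamma(w_{j+1}-w_j),\qquad\Pi_j=P_{\Lambda_{r_j}},\qquad\Delta_j=\Pi_{j+1}-\Pi_j.$$
At the cost of $o(1)$ in operator norm, replace $u_j$ by its Fej\'er mean of degree $r_j$. Then the matrix $A_j$ vanishes at distance more than $r_{j+1}$ from the diagonal, and its diagonal is a constant of size $o(1)$. By the definition of $\Lambda_r$, this gives $A_j=\Pi_{j+1}A_j\Pi_{j+1}+o(1)$. By (H4), $\Pi_jA_j\Pi_j=o(1)$. Thus
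$$A_j=\Delta_jA_j\Delta_j+\Delta_jA_j\Pi_j+\Pi_jA_j\Delta_j+o(1).$$

The projections $\Delta_j$ are mutually orthogonal. So the first terms sum to an operator of norm at most $\max\|A_j\|\le2\delta ML'$.

For the second terms, let $h$ be a unit vector with frequencies in $\Lambda_{r_j}$. Then $\bar u_jh$ and $u_jh$ have frequencies in $S_{r_j}$, and $|\int\bar u_jh|\le\|P_\Lambda u_j\|\le5\theta$. By \eqref{columns},
$$\|A_jh\|\le\delta(5\theta+3\eta L')+o(1)\le6\theta\delta.$$
The operators $\Delta_jA_j\Pi_j$ have orthogonal ranges, so their sum has norm at most $6\theta\sqrt T$. The third terms are their adjoints. Altogether
$$\|\Gamma(w')-\Gamma(w_0)\|\le2\delta ML'+12\theta\sqrt T+o(1)\le\tau.$$

\subsection{End of the proof of Lemma \ref{lem-complete}}
By (A) the iteration stops, at some $n\le T/\delta^2$. Take $w=w_n$ and $g=g_0+\sum_{k<n}a_kP_\Lambda H_k$. Then
$$\varphi-g=f_n+\sum_{k<n}a_k(H_k-P_\Lambda H_k).$$
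By \eqref{weak} the summands are orthogonal up to $o(1)$. So the square of the $L^2(w)$ norm of the sum is at most $4L'D^2T\eta^2+o(1)\le\tau$, for small $\eta$. This gives $\int|\varphi-g|^2w\le4\tau$. Finally,
$$[w_{k+1}-w_k]_\gamma\le2\delta\epsilon_k\sum_m(1+|m|)^\gamma|\hat{u_k}(m)|=o(1).\qed$$

\section{The construction: shrinking the support}\label{sec-thin}

We use the restricted isometry property of random Fourier samples, due to Rudelson and Vershynin \cite{RV}, in the form \cite[Theorem 12.31]{FR}. Let $0<\delta<1$ and let $x_1,\dots,x_N$ be independent uniform points of $\T$, where $N\ge C\delta^{-2}m\log^4D$. Then, with probability tending to $1$ as $D\to\infty$,
\begin{equation}\label{rip}
\Big|\frac1N\sum_j|g(x_j)|^2-\|g\|^2\Big|\le\delta\|g\|^2
\end{equation}
for all trigonometric polynomials $g$ having at most $m$ frequencies, all in an interval of length $2D$.

\begin{lem}\label{lem-thin}
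Suppose $\max\{\alpha(\Lambda),2\gamma\}<\sigma\le1$. For every smooth $w_0\ge0$ and $\tau>0$ there is a smooth $w\ge0$ such that
$$\supp w\subset\supp w_0,\qquad[w-w_0]_\gamma\le\tau,\qquad\|\Gamma(w)-\Gamma(w_0)\|\le\tau,$$
and $\supp w$ is covered by intervals $I$ with $\sum|I|^\sigma\le\tau$.
\end{lem}

\begin{proof}
Choose $\sigma'<\sigma$, $a>\alpha(\Lambda)$ and $\kappa>0$ with $\sigma'>2\gamma$ and $\sigma'>(1+\kappa)a$. Let $D\to\infty$ along integers with $n_\Lambda(D)\le D^a$. Put $R=D^{1/(1+\kappa)}$ and $N=\lceil R^{\sigma'}\rceil$.

By \eqref{rip} and Hoeffding's inequality, we can choose $x_1,\dots,x_N$ so that \eqref{rip} holds with $m=2n_\Lambda(D)$ and $\delta=o(1)$, and
$$\Big|\frac1N\sum_je_{-k}(x_j)\Big|\lesssim\sqrt{\log D/N},\quad0<|k|\le D.$$
Take a nonnegative $\phi\in C_0^\infty(-1,1)$ of integral $1$. Let $F$ be the periodization of $N^{-1}\sum_jR\phi(R(x-x_j))$, and put $w=w_0F$.

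The covering claim holds because $N(2/R)^\sigma\to0$. By the rapid decay of $\hat\phi$, we have $\sum_{|k|>D}|k||\hat F(k)|\to0$ and
$$[F-1]_\gamma\lesssim R^\gamma\sqrt{\log D/N}+o(1)\to0.$$
Hence $[w-w_0]_\gamma\to0$.

Expanding $w_0$ in its Fourier series, it remains to show that $\|P_{\Lambda+t}(F-1)P_\Lambda\|\to0$ uniformly in $t\in\Z$. Split $\Z$ into intervals of length $D$. The matrix entries with $|k|>D$ contribute $o(1)$ by Schur's test, and this covers all pairs of intervals that are neither equal nor adjacent. If $g,g'$ belong to equal or adjacent intervals, with frequencies in $\Lambda$ and $\Lambda+t$, then they have at most $m$ frequencies in total. So \eqref{rip}, applied to translates and polarized, gives $|\int(F-1)g\bar g'|\le\delta\|g\|\|g'\|$. The norm is therefore at most $3\delta+o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-criterion}]
The indicator of an arc $J$ of length $1/D$ is at most $C/D$ times a translate of the Fej\'er kernel of degree $D$. So $\|\Gamma(1_J)\|\lesssim n_\Lambda(D)/D\to0$. We can therefore start with a smooth $w\ge0$ that vanishes near $0$ and has $\|\Gamma(w)-I\|\le\epsilon/10$.

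Take $\gamma_j\uparrow s/2$, and $\sigma_j\downarrow s$ if $s<1$. Let $\varphi_j$ run through each $e_n$ infinitely often. At stage $j$ apply Lemma \ref{lem-complete} with $\gamma_j,\varphi_j,\tau_j$, obtaining a polynomial $g_j$. If $s<1$, then apply Lemma \ref{lem-thin} with $\gamma_j,\sigma_j,\tau_j'$. We choose the tolerances successively, with total at most $\epsilon/10$. We also make them decrease so fast that all later changes alter the integral of the polynomial $|\varphi_j-g_j|^2$ by at most $\tau_j$.

The densities converge weak* to a measure $\mu$ compactly supported in $(0,1)$. Its Gram matrix is within $\epsilon/5$ of the identity, and $\int|\varphi_j-g_j|^2d\mu\le5\tau_j\to0$. So the closed span of $\{e_\lambda\}$ contains every $e_n$ and equals $L^2(\mu)$.

Each density is smooth, so $[\mu]_\gamma<\infty$ for all $\gamma<s/2$. This decay extends to real frequencies, because $\hat\mu(\xi)=\sum_k\hat\mu(k)\hat\phi(\xi-k)$ for any $\phi\in C_0^\infty(0,1)$ equal to $1$ on $\supp\mu$. The coverings give $\dH\supp\mu\le s$, and the decay gives the reverse inequality.

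The total mass is a diagonal entry of the Gram matrix, so it is within $\epsilon/5$ of $1$. We divide $\mu$ by it. Singularity follows from Proposition \ref{prop-necessary}.
\end{proof}

\section{Gaussian blocks: sets with growing gaps}\label{sec-blocks}

We obtain $H$ by correcting a random polynomial to a bounded one, an idea that goes back to de Leeuw, Kahane and Katznelson \cite{dLKK}. From now on $\eta$ is small and the constants in $\lesssim$ are absolute.

Let $\psi$ be the nearest point map from $\mathbb C$ onto the disc of radius $M_0$. We choose $M_0=M_0(\eta)$ so that $\E|Z-\psi(Z)|^2\le\eta^2$ for a standard complex Gaussian $Z$. Given $Q\in\N$ and a function $h$ on $\T$, write $h_x$ for the function $a\mapsto h(x+a/Q)$ on $\Z/Q$.

\begin{lem}\label{lem-block}
Let $G=\sum c_\lambda g_\lambda e_\lambda$, where the sum is over a set of integers in $[1,R]$, the $g_\lambda$ are independent standard complex Gaussians, $c_\lambda>0$, $\sum c_\lambda^2=1$ and $c_\lambda^2\le1/N$.

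Let $K\subset L^2(\Z/Q)$ be a closed convex set of functions bounded by $M_0$, invariant under translations and under unimodular scalars. Suppose $\E\dist(G_x,K)^2\le17\eta^2$ for all $x$.

If $N$ is large in terms of $\eta,r,\epsilon$, then there are a realization of $G$ and a trigonometric polynomial $H$ of degree at most $R/\eta$, with $H_x\in K$ for all $x$, such that
\begin{enumerate}
\item[(a)] $\|H-G\|\lesssim\eta$, $\big|\|G\|-1\big|\le\eta$, and $\sum c_\lambda^2|g_\lambda|^4\lesssim1$;
\item[(b)] $|\hat H(n)|\lesssim\sqrt{\log(R/\eta)/N}$ for all $n$;
\item[(c)] the Fourier coefficients of $H^2$ for $|n|\le r$, and of $|H|^2$ and $|H-G|^2$ for $0<|n|\le r$, are at most $\epsilon$ in modulus.
\end{enumerate}
\end{lem}

\begin{proof}
The nearest point map $\pi$ onto $K$ is $1$-Lipschitz and commutes with the symmetries of $K$. Put $H^0(x)=\pi(G_x)(0)$. Then $H^0_x=\pi(G_x)$ for all $x$, and $\E\|H^0-G\|^2\le17\eta^2$.

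The map $G\mapsto H^0$ is $1$-Lipschitz in $L^2(\T)$ and commutes with translations. So the derivative of $H^0$ has norm at most $2\pi R\|G\|$. Let $H$ be the Fej\'er mean of $H^0$ with multiplier $(1-\eta|n|/R)_+$. Then $\|H-H^0\|\le\eta\|G\|$, and $H_x\in K$ by convexity. By the Markov and Chebyshev inequalities, (a) holds with probability at least $3/4$.

The map $(g_\lambda)\mapsto H\in L^2$ is $N^{-1/2}$-Lipschitz. The law of $(G,H)$ is invariant under translations and unimodular scalars, so every coefficient in (b) and (c) has mean zero. Concentration and a union bound give (b) with probability at least $3/4$. By the Poincar\'e inequality the coefficients in (c) have variance $\lesssim(1+M_0^2)/N$. So (c) holds with probability tending to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gaps}]
Clearly (3) implies (1), and (1) implies (2) by Proposition \ref{prop-necessary}. Assume (2). Since $n_\Lambda(R)=o(R)$, it suffices by Proposition \ref{prop-criterion} to prove $\gamma$-flexibility for $\gamma<s/2$.

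Choose $\gamma<\gamma'<s/2$. For arbitrarily large $R$, the set $\Lambda\cap(R/2,R]$ has $N\ge R^{2\gamma'}$ elements. Apply Lemma \ref{lem-block} to this set with equal coefficients, $Q=1$, and $K$ the disc of radius $M_0$. Then (a)--(c) give (H1) and (H2), up to normalization, with $M=M_0$.

The set $S_r$ is finite, so (H4) follows from (b) for large $R$. Let $\xi$ have frequencies in $S_r\setminus\{0\}$. By the gap condition, $P_{\pm\Lambda}(G\xi)=0$ for large $R$. Applying (c) with $2\max S_r$ in place of $r$ and a sufficiently small $\epsilon$, we get $\|(H-G)\xi\|\lesssim\eta\|\xi\|$. This is (H3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-subset}]
Necessity follows from Proposition \ref{prop-necessary}, since a frame spectrum of a continuous measure is infinite. Suppose $\beta(\Lambda)\ge s$. Starting from $R_0=4$, put $k_j=R_{j-1}^j$ and choose $R_j\ge4k_j^j$ with $\#(\Lambda\cap(R_j/2,R_j])\ge R_j^{s-1/j}$. Keep every $k_j$-th element of this block.

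The union $\Lambda'$ of the retained elements has gaps tending to infinity, and $\beta(\Lambda')\ge s$. Also $n_{\Lambda'}(k_j)\le R_{j-1}+2$, so $\alpha(\Lambda')=0$. Apply Theorem \ref{thm-gaps}.
\end{proof}

\section{The primes: a correction lemma}\label{sec-correction}

For the primes $S_r$ may be infinite. The next lemma converts a mean square bound for each single vector into an operator bound, after a small correction. Projecting a Gaussian vector onto a convex body is a device from discrepancy theory \cite{Rot}, and the sampling step is Maurey's empirical method \cite{Pis}.

\begin{lem}\label{lem-correction}
Given $\eta,\epsilon_1,\epsilon_2>0$, there is $c>0$ for which the following holds. Let $G$ be a complex Gaussian function on a finite set such that $\E|G(a)|^2=1$ at every point and
$$\E|\langle G,h\rangle|^2\le\|h\|^2/n\quad\text{for all }h,$$
where $n\ge1/c$. For $j=1,2$, let $R_j$ be an orthogonal projection and let $V_j$ be a subspace of dimension at most $cn$. Suppose
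\begin{equation}\label{variance}
\E\|R_j(\psi(G)\xi)\|^2\le\epsilon_j^2\|\xi\|^2,\quad\forall\,\xi\in V_j.
\end{equation}
Then $\E\dist(G,K)^2\le17\eta^2$, where
$$K:=\{h:\ |h|\le M_0,\ \ \|R_j(h\xi)\|\le5\epsilon_j\|\xi\|\ \text{ for all }\xi\in V_j,\ j=1,2\}.$$
\end{lem}

\begin{proof}
Let $\epsilon_0=\min\{\epsilon_1,\epsilon_2\}$ and $m=\lceil3M_0^2/\epsilon_0^2\rceil$. A \emph{sample} $\Xi$ consists of $m$ vectors $\xi_{j,1},\dots,\xi_{j,m}$ in the unit ball of $V_j$, for each $j$. Put
$$q_j(h,\Xi)=\Big(\frac1m\sum_l\|R_j(h\xi_{j,l})\|^2\Big)^{1/2},$$
$$K_\Xi=\{h:\ |h|\le M_0,\ q_j(h,\Xi)\le\sqrt6\,\epsilon_j,\ j=1,2\}.$$

We first show that $G$ is close to all the sets $K_\Xi$ in a net at once. By Markov's inequality, with probability at least $1-\frac16-\frac16-\frac19>\frac12$ we have both $\psi(G)\in K_\Xi$ and $\|\psi(G)-G\|\le3\eta$. So the median of the $1$-Lipschitz function $\dist(G,K_\Xi)$ is at most $3\eta$. As a real vector, $G$ has covariance at most $I/(2n)$. Hence
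$$\mathbb P\big(\dist(G,K_\Xi)>4\eta\big)\le e^{-n\eta^2}.$$
Take $(\epsilon_0/M_0)$-nets of the two unit balls. The number of samples drawn from these nets is at most $(1+2M_0/\epsilon_0)^{4mcn}$, which is at most $e^{n\eta^2/2}$ for small $c$. Therefore the following holds outside an event of probability $e^{-n\eta^2/2}$. For \emph{every} sample $\Xi$, the compact convex set
$$\mathcal C:=\{h:\ |h|\le M_0,\ \|h-G\|\le4\eta\}$$
contains some $h$ with $q_j(h,\Xi)\le(\sqrt6+1)\epsilon_j$ for $j=1,2$.

We claim that $\mathcal C$ then meets $K$. If not, the minimax theorem gives operators $B_j$ from $V_j$ to the range of $R_j$, of trace norm at most $1$, and weights $t_j\ge0$ with $t_1+t_2=1$, such that
\begin{equation}\label{minimax}
\sum_j\frac{t_j}{\epsilon_j}\,\big|\tr\big(B_j^*R_jh|_{V_j}\big)\big|>5,\quad\forall\,h\in\mathcal C.
\end{equation}
Here $h$ acts by multiplication.

Fix $j$ and write the singular value decomposition $B_j=\sum_ks_k\langle\cdot,x_k\rangle y_k$. The trace in \eqref{minimax} is the mean of $hv$, where $v=\sum s_kx_k\bar y_k$. With independent random signs $\sigma_k$, put
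$$\xi=\sum\sigma_k\sqrt{s_k}\,x_k,\qquad\zeta=\sum\sigma_k\sqrt{s_k}\,y_k.$$
Then $\|\xi\|,\|\zeta\|\le1$ and $\E\,\xi\bar\zeta=v$. By Khintchine's inequality for fourth moments, we have pointwise
$$\E|\xi\bar\zeta|^2\le3\Big(\sum s_k|x_k|^2\Big)\Big(\sum s_k|y_k|^2\Big).$$
Taking $m$ independent copies and using Cauchy--Schwarz, we find a realization $(\xi_{j,l},\zeta_{j,l})_{l\le m}$ with
$$\Big\|v-\frac1m\sum_l\xi_{j,l}\bar\zeta_{j,l}\Big\|_{L^1}\le\sqrt{3/m}\le\epsilon_0/M_0.$$
Doing this for both $j$ produces a sample $\Xi$. Each $\zeta_{j,l}$ lies in the range of $R_j$. So for every $h\in\mathcal C$ the $j$-th trace has modulus at most $\epsilon_0+q_j(h,\Xi)$. For the $h$ found above this is less than $5\epsilon_j$, contradicting \eqref{minimax}.

Thus $\dist(G,K)\le4\eta$ outside the exceptional event. Since $0\in K$ and $\E\|G\|^4\le2$,
$$\E\dist(G,K)^2\le16\eta^2+\sqrt2\,e^{-n\eta^2/4}\le17\eta^2$$
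for small $c$.
\end{proof}

\section{The primes: a single block}\label{sec-one}

Let $\Lambda$ be a set of primes with $\#(\Lambda\cap[1,x])\ge\rho x/\log x$ for all large $x$, where $0<\rho<1$. Fix $\gamma<1/2$ and $\kappa>0$ with $(1+\kappa)\gamma<1/2$. Put
$$s_0=\tfrac\rho2\log(1+\kappa),\qquad K_0=\log\frac{6}{\rho\eta^2}.$$
For a finite set $\mathcal P$ of primes and $m\in\Z$, let
$$\omega_{\mathcal P}(m):=\sum_{q\in\mathcal P,\ q\nmid m}\frac1q.$$

\begin{lem}\label{lem-one}
Given $r$, $\epsilon$ and a finite set $\mathcal P$ of primes, there are a finite set $\mathcal B\subset\Lambda\setminus\mathcal P$ and a trigonometric polynomial $H$ satisfying (H2), (H4) and
$$\|H\|_\infty\le M_0,\qquad\big|\|H\|-1\big|\lesssim\eta,\qquad\|H-P_\Lambda H\|\lesssim\eta.$$
Moreover, $\|P_{\pm\Lambda}(H\xi)\|\lesssim\eta\|\xi\|$ in each of the following cases:
\begin{enumerate}
\item[(i)] every frequency $m$ of $\xi$ lies in $S_r$ and has $\omega_{\mathcal P}(m)\ge K_0$;
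\item[(ii)] every frequency $m$ of $\xi$ is nonzero and has $\omega_{\mathcal B}(m)\le\eta^4s_0$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The modulus.} Let $z\ge\max\mathcal P$ be large and let $Q$ be the product of all primes up to $z$. Let $U\subset\Z/Q$ be the set of units. By the Chinese remainder theorem,
\begin{equation}\label{crt}
\#\{b\in U:\ b+m\in U\}=|U|\prod_{q\le z,\ q\nmid m}\Big(1-\frac1{q-1}\Big).
\end{equation}
The image of $\pm\Lambda$ in $\Z/Q$ lies in a set $U'\supset U$ with $|U'\setminus U|\le2z$, and $z=o(|U|)$.

Let $\Sigma$ be the image of $S_r$. If $\lambda\in\Lambda_r$ exceeds $z+r$, then $\lambda$ and $\lambda+m$ are both units for some $0<|m|\le r$. For each fixed $m\ne0$ the product in \eqref{crt} tends to $0$ as $z\to\infty$. Hence
\begin{equation}\label{rare}
|\Sigma|=o(|U|)\quad\text{as }z\to\infty.
\end{equation}

\emph{The block.} After $z$ is fixed, take $X>z$ large and put
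$$\mathcal B=\Lambda\cap(X,X^{1+\kappa}],\qquad s=\sum_{q\in\mathcal B}\frac1q,\qquad c_q^2=\frac1{sq},\qquad G=\sum_{q\in\mathcal B}c_qg_qe_q.$$
Partial summation gives $s\ge s_0$. By Mertens' theorem in progressions to the fixed modulus $Q$ \cite[Chapter 4]{MV}, the sum of $1/q$ over all primes of $(X,X^{1+\kappa}]$ in a given unit class tends to $\log(1+\kappa)/|U|$. So the probability measure $\nu(b):=\sum_{q\equiv b}c_q^2$ on $\Z/Q$ is supported on $U$, and
$$\nu(b)\le1/n,\quad\text{where }n:=\rho|U|/3.$$
For each $x$, the Fourier coefficients of $G_x$ on $\Z/Q$ are independent Gaussians with variances $\nu(b)$. In particular $\E|\langle G_x,h\rangle|^2\le\|h\|^2/n$.

\emph{The correction.} We apply Lemma \ref{lem-correction} to $G_x$ with the following data.
\begin{itemize}
\item $V_1$ consists of the functions with frequencies in $\Sigma$, $R_1=P_\Sigma$, and $\epsilon_1=\epsilon/5$.
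\item $V_2$ consists of the functions with frequencies in $\{m\in\Sigma:\omega_{\mathcal P}(m)\ge K_0\}$, $R_2=P_{U'}$, and $\epsilon_2=2\eta$.
\end{itemize}
The second definition makes sense because the primes of $\mathcal P$ divide $Q$. By \eqref{rare}, both dimensions are at most $cn$ for large $z$.

We check \eqref{variance}. Each Fourier coefficient of $\psi(G_x)\xi$ has mean zero and is a $\|\xi\|$-Lipschitz function of $G_x$. By the Poincar\'e inequality its mean square is at most $\|\xi\|^2/n$. Summing over $\Sigma$ and using \eqref{rare} gives \eqref{variance} for $j=1$.

For $\xi\in V_2$, independence gives
$$\E\|R_2(G_x\xi)\|^2=\sum_m|\hat\xi(m)|^2\nu(U'-m).$$
By \eqref{crt}, each $m$ that occurs satisfies
$$\nu(U'-m)\le\frac3\rho e^{-K_0}+\frac{2z}n\le\eta^2.$$
Also $\E\|(G_x-\psi(G_x))\xi\|^2\le\eta^2\|\xi\|^2$. Together these give \eqref{variance} for $j=2$.

The resulting set $K$ is invariant under translations and unimodular scalars, and does not depend on $x$. So Lemma \ref{lem-block} applies with $R=X^{1+\kappa}$ and $N=sX$, and produces $H$. The three displayed bounds of the lemma follow from $H_x\in K$ and (a). Since $(1+\kappa)\gamma<1/2$, (b) and (c) give (H2) for large $X$.

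For a $Q$-periodic set $A\subset\Z$, we have $(P_Ah)_x=P_{A\bmod Q}(h_x)$. Integrating the inequalities that define $K$ over $x$ therefore gives (H4) and case (i).

\emph{Case (ii).} Let $\mathcal D=\{m:\omega_{\mathcal B}(m)\le\eta^4s_0\}$, and note that $0\in\mathcal D$. If $m,m'\in\mathcal D$, the primes of $\mathcal B$ dividing both have total weight $\sum c_q^2\ge1-2\eta^4\ge1/2$. There are thus at least $N/2$ of them. So distinct elements of $\mathcal D$ differ by at least $X^{N/2}$, which exceeds $2R/\eta\geq 2\deg H$.

Consequently the functions $He_m$, $m\in\mathcal D$, have disjoint sets of frequencies, and it suffices to treat $\xi=e_m$ with $m\in\mathcal D\setminus\{0\}$. Such an $m$ has $|m|>2R$. If $q\in\mathcal B$ divides $m$, then $|m+q|$ is a multiple of $q$ larger than $q$, so it is not prime. By Cauchy--Schwarz and (a),
$$\|P_{\pm\Lambda}(Ge_m)\|^2\le\sum_{q\nmid m}c_q^2|g_q|^2\le\Big(\eta^4\sum_qc_q^2|g_q|^4\Big)^{1/2}\lesssim\eta^2.$$
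Since $\|H-G\|\lesssim\eta$, case (ii) follows.
\end{proof}

\section{The primes: sums of blocks}\label{sec-sum}

\begin{proof}[Proof of Theorem \ref{thm-primes}]
Sieving by a fixed primorial shows that $n_\Lambda(R)=o(R)$, and trivially $\alpha(\Lambda)\le1$. By Proposition \ref{prop-criterion} with $s=1$, it remains to prove that $\Lambda$ is $\gamma$-flexible for each $\gamma<1/2$. Given $\eta$, put
$$A=1+\frac{K_0}{\eta^4s_0},\qquad J=\lceil M_0^2A/\eta^2\rceil,\qquad M=M_0\sqrt J.$$
These numbers do not depend on $r$ or $\epsilon$.

Given $r$ and $\epsilon$, apply Lemma \ref{lem-one} $J$ times. At the $i$-th time use $\mathcal P_i=\mathcal B_1\cup\dots\cup\mathcal B_{i-1}$ and parameters $r_i,\epsilon_i$, obtaining $\mathcal B_i$ and $H_i$. Here $r_1=r$ and $r_{i+1}=r_i+\deg H_i$, and $\epsilon_i$ is chosen very small in terms of $\epsilon,\eta,J$ and $H_1,\dots,H_{i-1}$. Set
$$H=J^{-1/2}\sum_{i=1}^JH_i.$$

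Clearly $\|H\|_\infty\le M$. All Fourier coefficients of $H_k$ are at most $\epsilon_k$. So for $i<k$, the Fourier coefficients of $H_iH_k$ and $\bar H_iH_k$ are as small as we wish, and so is the inner product of $H_i-P_\Lambda H_i$ with $H_k-P_\Lambda H_k$. This gives (H2) and, up to normalization, (H1). Property (H4) follows from the triangle inequality.

For (H3), let $\xi$ have frequencies in $S_r\setminus\{0\}$ and put $v_i=P_{\pm\Lambda}(H_i\xi)$. Let
$$\mathcal A_i=\{m:\ \omega_{\mathcal P_i}(m)<K_0\ \text{ and }\ \omega_{\mathcal B_i}(m)>\eta^4s_0\}.$$
Cases (i) and (ii) of Lemma \ref{lem-one} cover all frequencies of $\xi$ outside $\mathcal A_i$. So
$$\|v_i\|\lesssim\eta\|\xi\|+M_0\|P_{\mathcal A_i}\xi\|.$$
Now $\omega_{\mathcal P_{i+1}}(m)=\omega_{\mathcal P_i}(m)+\omega_{\mathcal B_i}(m)$. Each time $m\in\mathcal A_i$, this nondecreasing quantity is below $K_0$ and then increases by more than $\eta^4s_0$. Hence each $m$ lies in at most $A$ of the sets $\mathcal A_i$, and
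$$\sum_i\|v_i\|^2\lesssim(J\eta^2+M_0^2A)\|\xi\|^2\lesssim J\eta^2\|\xi\|^2.$$

Finally, $v_i$ has frequencies in $S_{r_{i+1}}$, while $\|P_{S_{r_i}}v_i\|\le\epsilon_i\|\xi\|$ by (H4) for $H_i$. The sets $S_{r_{i+1}}\setminus S_{r_i}$ are disjoint. Therefore
$$\|P_{\pm\Lambda}(H\xi)\|\le J^{-1/2}\Big(\sum_i\|v_i\|^2\Big)^{1/2}+\sum_i\epsilon_i\|\xi\|\lesssim\eta\|\xi\|.$$
This is (H3), and the proof is complete.
\end{proof}

\end{document}
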